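\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumerate,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\pagestyle{plain}
\title{An Elementary Proof of the Geometric Syzygy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
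Let $C$ be a general curve of genus $g\geq 4$ over an algebraically closed field of characteristic zero or $p\geq g-2$. We prove that each space $\K_{i,1}(C,\omega_C)$ is spanned by syzygies of rank $i+1$. This contains the theorem of Kemeny and Wei, who assume $p\geq 2g-4$. The proof rests on a residue computation on $\PP^1$. It uses no K3 surfaces and does not assume the generic Green conjecture.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the Geometric Syzygy Conjecture. We work over an algebraically closed field $\FF$ of characteristic $p$. Every hypothesis of the form $p\geq m$ is understood to allow characteristic zero.

Let $C\subseteq\PP^{g-1}$ be a canonical curve. The linear strand of the minimal free resolution of its ideal is recorded by the Koszul spaces $\K_{i,1}(C,\omega_C)$. Green \cite{green} predicted that for general $C$ they vanish as soon as $i\geq\lfloor g/2\rfloor$. Voisin proved this over $\mathbb{C}$ \cite{V1}, \cite{V2}. Further proofs were given in \cite{AFPRW}, \cite{kemeny-secant}, \cite{RS}, \cite{wei} and \cite{park}; that of Raicu and Sam \cite{RS} applies when $p\geq\frac{g-1}{2}$.

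A finer question is how the nonzero spaces are generated. The \emph{rank} of a nonzero class in $\K_{i,1}(C,\omega_C)$ is the least dimension of a subspace $W\subseteq H^0(\omega_C)$ such that the class has a representative in $\bw^iW\otimes H^0(\omega_C)$, see \cite[Ch.\ 3]{AN}. It is at least $i+1$, and the classes attaining this bound come from the scrolls swept out by pencils on $C$. Schreyer proposed that they suffice.

\begin{conjecture}[Geometric Syzygy Conjecture]
For a general curve $C$ of genus $g$ and every $i$, the syzygies of rank $i+1$ span $\K_{i,1}(C,\omega_C)$.
\end{conjecture}

Over $\mathbb{C}$ this is due to von Bothmer for $g\leq 8$ \cite{bothmer} and to Kemeny in general \cite{kemeny-rank}. In positive characteristic, Wei \cite{wei} treated the last nonzero space in even genus for $p>g$, and Kemeny and Wei \cite{KW} obtained the full statement for $p\geq 2g-4$. The proofs in \cite{kemeny-rank} and \cite{KW} begin with the description of the last syzygy space of a K3 surface by a Lazarsfeld--Mukai bundle \cite{kemeny-secant}, \cite{wei}. They carry it over to nodal curves by way of rational curves on the surface and their compactified Jacobians. We reprove these results with a weaker hypothesis on $p$.

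\begin{theorem}\label{thm-main}
Let $g\geq 4$ and $p\geq g-2$. Then a general curve of genus $g$ over $\FF$ satisfies the Geometric Syzygy Conjecture.
\end{theorem}

Here is the idea. Take a general rational curve with $2n$ nodes, and create one more node by identifying the roots of a quadratic polynomial $q$. The $n$-th linear syzygies of the new curve lie in the radical of a symmetric or skew-symmetric form $B_q$, which depends linearly on $q$. This form lives on a space of dimension $n^2c_n$, where $c_n=\frac{1}{n+1}\binom{2n}{n}$. As $q$ moves along a line, the new curve acquires a pencil of degree $n+1$ at $nc_n$ points, and each pencil supplies $n$ syzygies. Syzygies belonging to different points are orthogonal, just as eigenvectors of a symmetric matrix are. For those belonging to the same point, the residue theorem shows that the Gram matrix is invertible. So these $n^2c_n$ vectors form a basis. The theorem follows from this by partial fractions and a standard smoothing argument.

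Several ingredients are borrowed. The reduction to even genus by adding nodes and projecting from them is the strategy of \cite{kemeny-rank} and \cite{KW}, and the projection map is Aprodu's \cite{aprodu}. The syzygies we use are those of Green and Lazarsfeld \cite[Appendix]{green}. Counting pencils on rational nodal curves goes back to Castelnuovo, see \cite{GH}. The dimension count is modelled on Hirschowitz and Ramanan's comparison of the syzygy and gonality divisors in odd genus \cite{HR}. What replaces the K3 surface is the form $B_q$, together with its evaluation in Proposition \ref{prop-gram}. Apart from textbook material, the proof quotes only the degree of the Grassmannian of lines and the smoothness and irreducibility of the moduli stack of stable curves.

\section{Preliminaries}

\subsection{Koszul cohomology}
Let $C$ be an integral curve with at most nodes, and put $V=H^0(\omega_C)$. Dividing by a fixed rational differential, we regard $V$ as a subspace of the function field $\FF(C)$. The Koszul differential is the $\FF(C)$-linear antiderivation of $\bw V\otimes\FF(C)$ with
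\[
\partial(u_0\wedge\dots\wedge u_i)=\sum_k(-1)^k\,u_0\wedge\dots\wedge\widehat{u_k}\wedge\dots\wedge u_i\otimes u_k .
\]
Rational functions always multiply the second tensor factor. For $i\geq1$, let $Z_i=Z_i(C)$ be the kernel of $\partial$ on $\bw^iV\otimes V$. We call its elements \emph{cycles}, and those of $\partial\bw^{i+1}V$ \emph{boundaries}. By definition
\[
\K_{i,1}(C,\omega_C)=Z_i/\partial\bw^{i+1}V .
\]
If $\dim W\leq i$, then $\partial$ is injective on $\bw^iW\otimes V$, so nonzero classes do have rank at least $i+1$. On the other hand, let $D$ be an effective divisor in the smooth locus with $h^0(\omega_C(-D))=i+1$. Then
\begin{equation}\label{eq-scrollar}
f\,\partial u,\qquad f\in H^0(\cO_C(D)),\quad u\in\bw^{i+1}H^0(\omega_C(-D)),
\end{equation}
is a cycle in $\bw^iH^0(\omega_C(-D))\otimes V$. Its class is zero or has rank $i+1$.

\subsection{Rational nodal curves}
Let $P_m=H^0(\cO_{\PP^1}(m))$ be the space of polynomials of degree at most $m$ in $z$. Suppose that $q_1,\dots,q_g\in P_2$ have $2g$ distinct roots $x_j,y_j\in\bA^1$. Identifying $x_j$ with $y_j$ for each $j$ gives a nodal curve $C=C(q_1,\dots,q_g)$ of arithmetic genus $g$. We call it \emph{general} if $(q_1,\dots,q_g)$ lies in a suitable dense open subset of $P_2^g$.

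After dividing by $dz$, the space $V$ has the basis $\eta_j=1/q_j$. We write $e_j$ for $\eta_j$ when it occurs in the exterior factor, and $\iota_j$ for contraction of that factor with the $j$-th dual basis vector. Thus $\partial=\sum_j\eta_j\iota_j$. For $h\in\FF(z)$ set
\[
\rho_j(h)=\Res_{x_j}(h\,dz)+\Res_{y_j}(h\,dz).
\]
Each $\rho_j$ vanishes on $V$. We also apply $\rho_j$ to the second factor of $\bw V\otimes\FF(z)$.

Define
\[
G_i=G_i(C)=\Big\{\gamma=\sum_j\gamma_j\otimes\eta_j\in\bw^iV\otimes V\ :\ \iota_j\gamma_j=0\text{ for all }j\Big\}.
\]
It has a basis consisting of the $e_I\otimes\eta_j$ with $|I|=i$ and $j\notin I$. For any $\gamma\in\bw^iV\otimes V$, the only term of $\partial\gamma$ which can have a double pole at $x_j$ is $\iota_j\gamma_j\otimes\eta_j^2$. Hence $Z_i\subseteq G_i$.

The next definition singles out cycles which will survive a smoothing of $C$.

\begin{definition}
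A function $f\in\FF(z)$ is \emph{$i$-admissible} for $C$ if its polar divisor $D$ consists of $g-i$ distinct points of $\bA^1\setminus\{x_1,y_1,\dots,x_g,y_g\}$, if $f(x_j)=f(y_j)$ for all $j$, and if
\[
h^0(\omega_C(-D))=i+1,\qquad h^0(\omega_C(-2D))=0.
\]
The cycles \eqref{eq-scrollar} attached to such $f$ and $D$ are called \emph{scrollar}. We let $\Sigma_i=\Sigma_i(C)\subseteq Z_i$ be the span of the scrollar cycles and the boundaries.
\end{definition}

\subsection{Brill--Noether theory for rational nodal curves}
Fix $n\geq2$. We identify $\PP^2=\PP(P_2)$ with the space of divisors $x+y$ of degree two on $\PP^1$. Forms of degree $n$ on $\PP^2$ are then symmetric polynomials in $x,y$ of degree at most $n$ in each variable. The map
\[
\bw^2P_{n+1}\to H^0(\cO_{\PP^2}(n)),\qquad r\wedge s\mapsto\frac{r(x)s(y)-r(y)s(x)}{x-y}
\]
is injective, and so is an isomorphism for dimension reasons. A pencil $\Pi=\langle r,s\rangle\subseteq P_{n+1}$ thus determines a plane curve $\Gamma_\Pi$ of degree $n$, whose points are the divisors $x+y$ contained in a member of $\Pi$. The map $\Pi\mapsto\Gamma_\Pi$ is the Pl\"ucker embedding of the Grassmannian $\GG$ of pencils in $P_{n+1}$. In any characteristic, $\GG$ has dimension $2n$ and degree $c_n=\frac1{n+1}\binom{2n}{n}$ \cite[\S14.7]{fulton}.

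\begin{lemma}\label{lem-pencils}
Let $C=C(q_1,\dots,q_{2n})$ be general. There are $c_n$ distinct pencils $\Pi\in\GG$ with the following properties. The curve $\Gamma_\Pi$ is integral, and for all but finitely many $[s]\in\PP(\Pi)$, the function $r/s$ is $(n-1)$-admissible whenever $\Pi=\langle r,s\rangle$.
\end{lemma}

\begin{proof}
Let $\GG^\circ\subseteq\GG$ be the open set of base point free, separable pencils with $\Gamma_\Pi$ integral. It contains $\langle z^{n+1}+1,z\rangle$. Indeed, the corresponding polynomial
\[
xy(x^{n-1}+x^{n-2}y+\dots+y^{n-1})-1
\]
has degree $n$ in $x$, and its homogenization is irreducible by Eisenstein's criterion at the prime $x$.

The conditions $[q_j]\in\Gamma_\Pi$ define $2n$ hyperplanes. The tangent space to $\GG$ at $\Pi$ is a $2n$-dimensional space of sections of $\cO_{\Gamma_\Pi}(n)$, and the hyperplanes meet $\GG$ transversally at $\Pi$ exactly when no nonzero section in this space vanishes at all the $[q_j]$. If $\Gamma_\Pi$ is integral, this holds for $2n$ general points of $\Gamma_\Pi$. Therefore the tuples $(\Pi,[q_1],\dots,[q_{2n}])$ with all $[q_j]\in\Gamma_\Pi$, for which either $\Pi\notin\GG^\circ$ or transversality fails, form a set of dimension less than $4n$. It cannot dominate $(\PP^2)^{2n}$. So for general $q_j$ the intersection is transverse and consists of $c_n$ points of $\GG^\circ$.

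Let $\Pi=\langle r,s\rangle$ be one of them. For all but finitely many $[s]$, the divisor $D$ of $s$ consists of $n+1$ distinct points of $\bA^1$ other than the $x_j,y_j$. Then $f=r/s$ has polar divisor $D$, and $f(x_j)=f(y_j)$. As $r$ and $s$ are coprime, any $\psi\in H^0(\cO_C(2D))$ can be written as $(\dot rs-r\dot s)/s^2$ with $\dot r,\dot s\in P_{n+1}$. This says that
\[
\frac{r+\epsilon\dot r}{s+\epsilon\dot s}=f+\epsilon\psi\pmod{\epsilon^2}.
\]
Since $\psi(x_j)=\psi(y_j)$, the tangent vector to $\GG$ given by $(\dot r,\dot s)$ lies in all $2n$ hyperplanes, and is therefore zero. So $\dot r,\dot s\in\Pi$ and $\psi\in\langle1,f,f^2\rangle$. Thus $h^0(\cO_C(2D))=3$, and $h^0(\omega_C(-2D))=0$ by Riemann--Roch.

Put $\Lambda=H^0(\omega_C(-D))$. If $v$ and $fv$ both lie in $\Lambda$, then $v$ vanishes on $2D$. Hence $\Lambda\cap f\Lambda=0$. Riemann--Roch gives $\dim\Lambda\geq n$, so
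\begin{equation}\label{eq-petri}
V=\Lambda\oplus f\Lambda
\end{equation}
and $\dim\Lambda=n$.
\end{proof}

\section{Rational Curves of Even Genus}

In this section $n\geq2$ and $C=C(q_1,\dots,q_{2n})$ is as in Lemma \ref{lem-pencils}. We identify $\bw^{2n}V$ with $\FF$. For $q\in P_2$, define a bilinear form on $G_n$ by
\[
B_q(\gamma',\gamma)=\sum_{j=1}^{2n}e_j\wedge\gamma'_j\wedge\rho_j(q\,\partial\gamma).
\]
It depends linearly on $q$.

\begin{lemma}\label{lem-symmetry}
We have $B_q(\gamma',\gamma)=(-1)^{n-1}B_q(\gamma,\gamma')$. If $q\,\partial\gamma\in\bw^{n-1}V\otimes V$, then $\gamma$ lies in the radical of $B_q$.
\end{lemma}

\begin{proof}
For $j\neq k$ put $\theta_{jk}=\iota_k\gamma_j+\iota_j\gamma_k\in\bw^{n-1}V$, and define $\theta'_{jk}$ from $\gamma'$ in the same way. Then $\partial\gamma=\sum_{j<k}\theta_{jk}\otimes\eta_j\eta_k$. Put $\kappa_{jk}=\rho_j(q\eta_j\eta_k)$. The form $q\eta_j\eta_k\,dz$ is regular at infinity, so $\kappa_{kj}=-\kappa_{jk}$ by the residue theorem. As $\theta_{jk}$ does not involve $e_k$, only the part $e_k\wedge\iota_k\gamma'_j$ of $\gamma'_j$ contributes to the top degree product $e_j\wedge\gamma'_j\wedge\theta_{jk}$. Hence
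\[
B_q(\gamma',\gamma)=\sum_{j\neq k}\kappa_{jk}\,e_j\wedge e_k\wedge\iota_k\gamma'_j\wedge\theta_{jk}
=\sum_{j<k}\kappa_{jk}\,e_j\wedge e_k\wedge\theta'_{jk}\wedge\theta_{jk}.
\]
This gives the first claim. The second holds because each $\rho_j$ vanishes on $V$.
\end{proof}

In particular $B_q$ descends to $\overline G=G_n/\partial\bw^{n+1}V$. Since $\partial$ is injective on $\bw^{n+1}V$,
\begin{equation}\label{eq-dim}
\dim\overline G=2n\binom{2n-1}{n}-\binom{2n}{n+1}=n^2c_n .
\end{equation}
We come to the main computation.

\begin{proposition}\label{prop-gram}
Let $\Pi$ be one of the pencils of Lemma \ref{lem-pencils}. For all but finitely many points $[q_0]\in\Gamma_\Pi$, there are elements $\gamma(\mu)\in G_n$, indexed by $\mu\in\FF$, such that:
\begin{enumerate}[\normalfont(i)]
\item $q_0\,\partial\gamma(\mu)$ is a scrollar cycle for all but finitely many $\mu$;
\item $B_q(\gamma(\nu),\gamma(\mu))=(\mu-\nu)^{n-1}\ell(q)$, where $\ell$ is a nonzero linear form on $P_2$ defining the tangent line to $\Gamma_\Pi$ at $[q_0]$.
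\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $x_0+y_0$ of $q_0$ is contained in the divisor $D$ of some $s\in\Pi$, and each $D$ contains only finitely many divisors of degree two. Discarding finitely many $[q_0]$, we may therefore assume that $f=r/s$ is $(n-1)$-admissible, where $\Pi=\langle r,s\rangle$. Let $u_1,\dots,u_n$ be a basis of $\Lambda=H^0(\omega_C(-D))$. Since $h^0(\omega_C(-D+x_0+y_0))\geq 2n-(n-1)>n$, we can choose $u_0\in H^0(\omega_C(-D+x_0+y_0))$ outside $\Lambda$.

Let $\tau$ be the diagonal endomorphism of $V$ with $\tau\eta_j=f(x_j)\eta_j$. For $v\in V$, the poles of the form $(fv-\tau v)\,dz$ on $\PP^1$ are simple, and they are the points of $D$ at which $v$ does not vanish. After rescaling $u_0$, we get
\begin{equation}\label{eq-tau}
\tau u_0=fu_0-\frac1{q_0},\qquad \tau u_k=fu_k\quad(1\leq k\leq n).
\end{equation}
Let $T_\mu$ be the algebra endomorphism of $\bw V$ induced by $\tau-\mu$. It acts on $\bw V\otimes\FF(z)$ through the first factor. Set
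\[
u=u_1\wedge\dots\wedge u_n,\qquad w=u_0\wedge u,\qquad \gamma(\mu)=T_\mu\partial w=\sum_jT_\mu\iota_jw\otimes\eta_j .
\]
As $\tau$ is diagonal, $\gamma(\mu)\in G_n$.

(i) By \eqref{eq-tau},
\[
\partial T_\mu u=(f-\mu)\,T_\mu\partial u,\qquad
\partial T_\mu w=(f-\mu)\,\gamma(\mu)-\frac1{q_0}\,T_\mu u .
\]
Applying $\partial$ to the second identity and then using the first, we find
\begin{equation}\label{eq-eigen}
q_0\,\partial\gamma(\mu)=\frac1{f-\mu}\,\partial T_\mu u=T_\mu\partial u .
\end{equation}
For all but finitely many $\mu$, the function $1/(f-\mu)=s/(r-\mu s)$ is $(n-1)$-admissible. If $D_\mu$ is its polar divisor, then $H^0(\omega_C(-D_\mu))=(f-\mu)\Lambda=T_\mu\Lambda$. So the middle term of \eqref{eq-eigen} is a scrollar cycle.

(ii) Put $h=q/q_0$ and $\xi_j=T_\nu\iota_jw$. The function $h$ is regular at infinity and at $x_j,y_j$ for $j\geq1$. By \eqref{eq-eigen},
\[
B_q(\gamma(\nu),\gamma(\mu))=\sum_{j=1}^{2n}\rho_j(h\eta_j)\;e_j\wedge\xi_j\wedge T_\mu\iota_ju .
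\]
Fix $j$. We can write $\iota_ju=v_1\wedge\dots\wedge v_{n-1}$ with $v_k\in\Lambda$ and $\iota_jv_k=0$. From $v_k\wedge w=0$ we get $v_k\wedge\iota_jw=0$, and hence $T_\nu v_k\wedge\xi_j=0$. Since $T_\mu v_k=T_\nu v_k+(\nu-\mu)v_k$, it follows that
\[
e_j\wedge\xi_j\wedge T_\mu\iota_ju=(\nu-\mu)^{n-1}\,e_j\wedge\xi_j\wedge\iota_ju=-(\mu-\nu)^{n-1}\,\xi_j\wedge u .
\]
The last step uses $\iota_j\xi_j=0$ and the identity $\xi_j\wedge u=e_j\wedge\iota_j(\xi_j\wedge u)$, valid in top degree. Summing over $j$ gives
\[
B_q(\gamma(\nu),\gamma(\mu))=-(\mu-\nu)^{n-1}\sum_{j=1}^{2n}\rho_j(hv),
\qquad v=\sum_{j=1}^{2n}(\xi_j\wedge u)\,\eta_j\in V .
\]
Now $v=(T_\nu\partial w)\wedge u$. Expanding $\partial w$ in terms of $u_0,\dots,u_n$, we see that $v\equiv\Delta u_0$ modulo $\Lambda$, where
\[
\Delta=T_\nu u\wedge u=\tau u_1\wedge\dots\wedge\tau u_n\wedge u .
\]
This scalar is independent of $\nu$, and it is nonzero by \eqref{eq-petri} and \eqref{eq-tau}. Let $\rho_0$ be the sum of the residues at $x_0$ and $y_0$. Elements of $\Lambda$ vanish at these two points, so the residue theorem for $hv\,dz$ gives
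\[
B_q(\gamma(\nu),\gamma(\mu))=(\mu-\nu)^{n-1}\ell(q),\qquad \ell(q)=\Delta\,\rho_0(qu_0/q_0).
\]

It remains to identify $\ell$. The function $\phi=1/f$ has simple zeros at $x_0$ and $y_0$. Multiplying the first equation of \eqref{eq-tau} by $\phi$ shows that $u_0=\phi'/q_0'$ at both points. As $q_0'(y_0)=-q_0'(x_0)$,
\[
\ell(q)=\frac{\Delta}{q_0'(x_0)^2}\,\big(q(x_0)\phi'(x_0)+q(y_0)\phi'(y_0)\big).
\]
In particular $\ell\neq0$. Near $[q_0]$ the curve $\Gamma_\Pi$ has the equation $\phi(x)=\phi(y)$. To first order, the roots of $q_0+\epsilon q$ are $x_0-\epsilon q(x_0)/q_0'(x_0)$ and $y_0+\epsilon q(y_0)/q_0'(x_0)$. So $\ell=0$ is the tangent line.
\end{proof}

\begin{proposition}\label{prop-even}
Assume $p\geq n$, and let $a,b\in P_2$ be general.
\begin{enumerate}[\normalfont(i)]
\item If $\gamma\in G_n$ and $b\,\partial\gamma\in\bw^{n-1}V\otimes V$, then $\gamma$ is a boundary.
\item $a\,\partial G_n\subseteq\Sigma_{n-1}+b\,\partial G_n$.
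\end{enumerate}
\end{proposition}

\begin{proof}
The union of the $c_n$ curves $\Gamma_\Pi$ is a reduced plane curve of degree $nc_n$. The line through $[a]$ and $[b]$ meets it transversally in $nc_n$ points $[a+\lambda b]$, and Proposition \ref{prop-gram} applies at each of them. At each point, take the elements $\gamma(\mu)$ for $n$ general values $\mu_1,\dots,\mu_n$ of $\mu$. This gives $n^2c_n$ elements $\gamma\in G_n$, each of which satisfies
\begin{equation}\label{eq-lambda}
(a+\lambda b)\,\partial\gamma\in\Sigma_{n-1}
\end{equation}
for its own value of $\lambda$. Consider their Gram matrix with respect to $B_b$.

If $\gamma,\gamma'$ belong to $\lambda\neq\lambda'$, then Lemma \ref{lem-symmetry} gives $B_{a+\lambda b}(\gamma',\gamma)=B_{a+\lambda'b}(\gamma',\gamma)=0$. Subtracting, $B_b(\gamma',\gamma)=0$. So the Gram matrix is block diagonal. The blocks have entries
\[
\ell(b)\,(\mu_l-\mu_k)^{n-1}=\ell(b)\sum_{m=0}^{n-1}(-\mu_k)^m\binom{n-1}{m}\mu_l^{\,n-1-m},\qquad 1\leq k,l\leq n,
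\]
and $\ell(b)\neq0$ by transversality. This formula writes each block as a product of two Vandermonde matrices and a diagonal matrix with entries $\ell(b)\binom{n-1}{m}$. These entries are nonzero since $p\geq n$. Thus the Gram matrix is invertible.

By \eqref{eq-dim}, our elements form a basis of $\overline G$, and $B_b$ is nondegenerate on $\overline G$. Now (i) follows from Lemma \ref{lem-symmetry}, and (ii) follows from \eqref{eq-lambda}.
\end{proof}

\section{Projection of Syzygies}

Let $C=C(q_1,\dots,q_g)$ and $C'=C(q_1,\dots,q_{g+1})$, so that $H^0(\omega_{C'})=V\oplus\FF e_{g+1}$. In our coordinates, projection from the last node is the contraction $\iota_{g+1}$. It anticommutes with $\partial$.

\begin{lemma}\label{lem-projection}
For $i\geq1$ we have $\iota_{g+1}G_{i+1}(C')=G_i(C)$ and $\iota_{g+1}\Sigma_{i+1}(C')\subseteq\Sigma_i(C)$.
\end{lemma}

\begin{proof}
The first claim is clear on the basis $e_I\otimes\eta_j$, $j\notin I$. Boundaries go to boundaries. Let $f\,\partial u$ be a scrollar cycle on $C'$, where $f$ has polar divisor $D$. Its image is $-f\,\partial(\iota_{g+1}u)$. If $\iota_{g+1}u\neq0$, then $H^0(\omega_C(-D))=V\cap H^0(\omega_{C'}(-D))$ has dimension $i+1$, and $\iota_{g+1}u$ spans its top exterior power. Moreover $H^0(\omega_C(-2D))\subseteq H^0(\omega_{C'}(-2D))=0$. So $f$ is $i$-admissible for $C$, and the image is scrollar.
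\end{proof}

\begin{lemma}\label{lem-fractions}
Suppose that $a,b,q_j$ is a basis of $P_2$ for each $j\leq g$. Then on $C$ we have
\[
Z_i\subseteq a\,\partial G_{i+1}+b\,\partial G_{i+1}+\partial\bw^{i+1}V .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\sum_j\alpha_j\otimes\eta_j\in Z_i$. Since $\partial e_1=1/q_1$, the cycle $\alpha$ is the image under $\partial$ of
\[
q_1\,e_1\wedge\alpha=\sum_je_1\wedge\alpha_j\otimes\frac{q_1}{q_j}.
\]
The term with $j=1$ lies in $\bw^{i+1}V$. For $j\neq1$, the function $q_1/q_j$ is a linear combination of $a\eta_j$, $b\eta_j$ and $1$, and $e_1\wedge\alpha_j\otimes\eta_j\in G_{i+1}$ because $\alpha\in G_i$.
\end{proof}

\begin{proposition}\label{prop-rational}
Assume $p\geq n\geq2$, and let $C=C(q_1,\dots,q_g)$ be general, with $g\leq2n+1$.
\begin{enumerate}[\normalfont(i)]
\item $\K_{n,1}(C,\omega_C)=0$.
\item If $i=g-n-1\geq1$, then $Z_i(C)=\Sigma_i(C)$.
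\end{enumerate}
\end{proposition}

\begin{proof}
(i) Adding a node induces an injection on $\K_{n,1}$. Indeed, if a boundary $\partial w=\sum_j\iota_jw\otimes\eta_j$ of $C'$ lies in $\bw^nV\otimes V$, then $\iota_{g+1}w=0$. So it suffices to treat genus $2n+1$, and by semicontinuity one example is enough.

Take $C=C(q_1,\dots,q_{2n})$ and $b$ as in Proposition \ref{prop-even}. Let $C'=C(q_1,\dots,q_{2n},b)$ and $e=e_{2n+1}$. A cycle $\beta\in Z_n(C')\subseteq G_n(C')$ has the form
\[
\beta=\gamma-e\wedge\alpha+w\otimes\tfrac1b,\qquad \gamma\in G_n(C),\quad\alpha\in G_{n-1}(C),\quad w\in\bw^nV .
\]
Subtracting $\partial(e\wedge w)$, we may assume $w=0$. The terms of $\partial\beta=0$ which do not involve $e$ then give $b\,\partial\gamma=\alpha$. By Proposition \ref{prop-even}(i), $\gamma$ is a boundary. Hence $\alpha=0$, and $\beta=\gamma$ is a boundary.

(ii) We fix $n$ and use descending induction on $g$. The case $g=2n+1$ is (i). Let $g\leq2n$. Choose general $q_{g+1},\dots,q_{2n}$, and then general $a,b\in P_2$. Apply $\iota_{g+1}\cdots\iota_{2n}$ to the inclusion in Proposition \ref{prop-even}(ii). By Lemma \ref{lem-projection}, we obtain $a\,\partial G_{i+1}(C)\subseteq\Sigma_i(C)+b\,\partial G_{i+1}(C)$. Lemma \ref{lem-fractions} now yields
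\[
Z_i(C)\subseteq\Sigma_i(C)+b\,\partial G_{i+1}(C).
\]
It remains to treat a cycle $\alpha\in Z_i(C)$ of the form $b\,\partial\gamma$ with $\gamma\in G_{i+1}(C)$. Let $C'=C(q_1,\dots,q_g,b)$, which is general, and put $\beta=e_{g+1}\wedge\alpha-\gamma$. Then $\partial\beta=\alpha/b-\partial\gamma=0$. By induction $\beta\in Z_{i+1}(C')=\Sigma_{i+1}(C')$. So $\alpha=\iota_{g+1}\beta\in\Sigma_i(C)$ by Lemma \ref{lem-projection}.
\end{proof}

\section{The Geometric Syzygy Conjecture}

We pass to smooth curves by the usual infinitesimal argument of Brill--Noether theory, compare \cite[Ch.\ IV]{ACGH}.

\begin{proposition}\label{prop-smoothing}
Let $g\geq4$ and $1\leq i\leq g-2$. If $Z_i(C)=\Sigma_i(C)$ for some $C=C(q_1,\dots,q_g)$, then the space $\K_{i,1}$ of a general smooth canonical curve of genus $g$ is spanned by syzygies of rank $i+1$.
\end{proposition}

\begin{proof}
The stack $\overline{\mathcal M}_g$ of stable curves over $\FF$ is smooth and irreducible \cite{DM}. Let $\pi:\cC\to S$ be the universal curve over a connected \'etale chart, with fibre $C$ over $0\in S$. We will freely replace $S$ by an \'etale neighbourhood of $0$.

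We first extend a scrollar cycle $f\,\partial u$ to the nearby fibres. Let $D=z_1+\dots+z_d$ be the polar divisor of $f$, where $d=g-i$. Let $X$ be the $d$-fold fibre product over $S$ of the smooth locus of $\pi$. Near the point $\mathbf z=(z_1,\dots,z_d)\in X$, evaluation of canonical forms at the $d$ points is given by a $d\times g$ matrix. At $\mathbf z$ this matrix has kernel $\Lambda=H^0(\omega_C(-D))$, so its rank is $d-1$. By the residue theorem, the relation among its rows is
\[
\sum_k m_k\,v(z_k)=0\quad(v\in V),\qquad m_k=\Res_{z_k}(f\,dz)\neq0 .
\]
Near $\mathbf z$, the locus $Y\subseteq X$ where the rank is $d-1$ is cut out by $g-d+1=i+1$ equations. Their differentials are found by pairing the derivative of the matrix with its kernel and with the relation among its rows. Along the fibre of $X$ over $0$, they are therefore
\[
\sum_k m_k\,v'(z_k)\,dz_k,
\]
where $v$ runs through a basis of $\Lambda$. These are linearly independent, because $H^0(\omega_C(-2D))=0$. So $Y\to S$ is smooth at $\mathbf z$, and we may assume that it has a section through $\mathbf z$.

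The section gives a relative divisor $\cD$ extending $D$, with $h^0(\omega_{\cC_t}(-\cD_t))=i+1$ and hence $h^0(\cO_{\cC_t}(\cD_t))=2$ for all $t\in S$. By Grauert's theorem, $f$ and $u$ extend to sections of $\pi_*\cO_{\cC}(\cD)$ and $\bw^{i+1}\pi_*\omega_\pi(-\cD)$. Thus $f\,\partial u$ extends to a family of cycles of the form \eqref{eq-scrollar}.

Do this for scrollar cycles $\alpha_1,\dots,\alpha_N$ whose classes span $\K_{i,1}(C,\omega_C)$. With $\cV=\pi_*\omega_\pi$, their extensions and the Koszul differential give a complex of vector bundles
\[
\cO_S^{\oplus N}\oplus\bw^{i+1}\cV\longrightarrow\bw^i\cV\otimes\cV\longrightarrow\bw^{i-1}\cV\otimes\pi_*\omega_\pi^{\otimes2}.
\]
Its fibre at $0$ is exact in the middle. By semicontinuity of ranks, so is its fibre at every $t$ near $0$. For such $t$, the space $\K_{i,1}(\cC_t,\omega_{\cC_t})$ is spanned by classes of the form \eqref{eq-scrollar}. These curves $\cC_t$ fill a dense open subset of $\overline{\mathcal M}_g$.
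\end{proof}

\begin{theorem}\label{thm-each-i}
Let $C$ be a general curve of genus $g\geq4$, and let $1\leq i\leq g-2$. If $p\geq\max(i,\,g-i-1)$, then $\K_{i,1}(C,\omega_C)$ is spanned by syzygies of rank $i+1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-smoothing}, it is enough to know that $Z_i=\Sigma_i$ on a general rational nodal curve of genus $g$. If $g\leq2i+1$, use Proposition \ref{prop-rational}(i) with $n=i$. If $g\geq2i+2$, use Proposition \ref{prop-rational}(ii) with $n=g-i-1$. In both cases $p\geq n\geq2$ and $g\leq2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $1\leq i\leq g-2$ we have $\max(i,g-i-1)\leq g-2$, so Theorem \ref{thm-each-i} applies. There is nothing to prove for the other values of $i$. If $i\leq0$ the space is zero, and if $i\geq g-1$ any nonzero class has rank at most $g\leq i+1$.
\end{proof}

\begin{remark}
The hypothesis $p\geq n$ was used only to ensure that the numbers $\binom{n-1}{m}$, $0\leq m\leq n-1$, are nonzero in $\FF$. By Proposition \ref{prop-rational}(i) and semicontinuity, Green's vanishing $\K_{n,1}(C,\omega_C)=0$ therefore holds for general curves of genus $2n$ and $2n+1$ whenever $p$ divides none of them. In genus $7$, $9$, $11$, $13$ and $15$, the sets of excluded primes are $\{2\}$, $\{3\}$, $\{2,3\}$, $\{2,5\}$ and $\{2,3,5\}$. These are exactly the exceptional characteristics which Bopp and Schreyer found experimentally in those genera \cite[Table 1]{BS}.
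\end{remark}

\end{document}
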